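# Thermodynamics of a hot quantum scalar field outside a brick wall in (D+1) dimensions: the exact dependence on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the thermodynamics of a scalar field in the brick wall model in (D+1) dimensions without the WKB approximation. For large D we prove that the free energy, entropy, energy and specific heat equal their WKB values times an explicit series over the zeros of the Airy function. For Schwarzschild and Reissner–Nordström black holes the error is uniform in the charge and in the position of the wall near the horizon. At the Hawking temperature the coefficient of the area law is asymptotically the WKB coefficient times $(2\pi)^{3/2}\sqrt D\,e^{-\gamma D^{1/3}}$, with $\gamma\approx6.319$. The WKB coefficient is correct at large D if and only if $T\gg\sqrt D\,T_H$. We also treat degenerate horizons, Neumann and Robin walls, and the BTZ spacetime.

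## 1 Introduction

Since the work of Bekenstein and Hawking, a black hole with surface gravity $\kappa$ and horizon area $A$ has been assigned a temperature and an entropy,

$$T_H=\frac{\kappa}{2\pi},\qquad S_{BH}=\frac{A}{4G}.$$

The brick wall model of 't Hooft [1] looks for this entropy in a quantum field confined outside a mirror, placed at a small proper distance $\epsilon$ from the horizon. As in [2, 3], we take the mirror to be a real boundary.

The standard calculation counts modes by WKB phase space, which amounts to integrating the Stefan–Boltzmann law at the Tolman temperature. In D space dimensions it gives [4, 5]

$$F_0=-c_DV\,T^{D+1},\qquad c_D=\frac{\Gamma\!\left(\frac{D+1}2\right)\zeta(D+1)}{\pi^{(D+1)/2}},\qquad V\simeq\frac{A}{(D-1)\kappa^D\epsilon^{D-1}},\tag{1}$$

where $V$ is the optical volume. Rojas and Arenas [3] obtain a formula of this form, with $\pi^{1-D}\zeta(D+1)$ in place of $c_D$. The two constants agree for $D=3$ but not in general.

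It is known that (1) does not give the true coefficient. Sarkar, Shankaranarayanan and Sriramkumar [6] found that higher WKB orders contribute as much as the leading one. Lenz, Ohta and Yazaki [7] summed the exact modes numerically for $D=3$. They found a much smaller entropy, dominated by the lowest radial mode. Gayari, Krishnan and Pathak [8] recently found area scaling with a small coefficient in an exact numerical study of BTZ. These works do not determine how the true coefficient depends on D.

Our purpose is to determine this dependence. Thermal quanta have short wavelengths at large D [9, 10], so one might expect (1) to improve as D grows. We prove the opposite. At $T=T_H$, the ratio of the exact entropy to the WKB entropy $S_0$ satisfies

$$\lim_{\epsilon\to0}\frac{S}{S_0}=(2\pi)^{3/2}\sqrt D\;e^{-\alpha_1(2\pi^2D)^{1/3}}\left[1+O(D^{-1/3})\right],\tag{2}$$

where $-\alpha_1=-2.3381\ldots$ is the first zero of the Airy function. This is a special case of our main result, Theorem 2, which also holds at finite wall distance and away from $T_H$.

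In section two we derive the general formulas. In section three we apply them to Schwarzschild and Reissner–Nordström black holes and prove (2). Sections four and five treat $D=3$ and the BTZ black hole, and section six contains the discussion.

## 2 Thermodynamics of the scalar field in (D+1) dimensions

### 2.1 Modes and heat trace

Let $n=D-1\ge1$ and consider the metric

$$ds^2=-f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2d\Omega_n^2 .$$

The function $f$ is smooth on $[r_+,L]$, vanishes at $r_+>0$ and is positive beyond it. The surface gravity is $\kappa=f'(r_+)/2\ge0$. A real, minimally coupled field $\phi$ of mass $\mu$ vanishes at the brick wall $r=r_w>r_+$ and at an outer wall $r=L$. Define

$$y=\int_{r_w}^r\frac{dr}{f}\in[0,Y],\qquad a=\frac r{\sqrt f},\qquad h=-\partial_y\ln a=\frac{f'}2-\frac fr .$$

Here $h$ is the principal curvature of a sphere $r=\text{const}$ in the optical metric $dy^2+a^2d\Omega_n^2$. The optical volume is $V=|S^n|\int_0^Ya^n\,dy$. We use (1) with this exact $V$ to define $F_0$, and derive $S_0$, $E_0$ and $C_{V0}$ from it.

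Writing the radial part of $\phi$ as $r^{-n/2}\psi(y)$, the squared frequencies $\omega^2$ are the Dirichlet eigenvalues of

$$-\partial_y^2+\frac{\ell(\ell+n-1)}{a^2}+W,\qquad W=\frac n2\left[\frac{ff'}r+\frac{n-2}2\,\frac{f^2}{r^2}\right]+\mu^2f,$$

each repeated with the multiplicity $d_\ell$ of the spherical harmonics. We assume throughout that $W\ge0$. This holds whenever $D\ge3$ and $f'\ge0$.

With $\beta=1/T$, the thermal free energy is given by $-\beta F=\ln Z=-\sum\ln(1-e^{-\beta\omega})$. Introduce the heat trace and its ratio to the Weyl term,

$$\Theta(\tau)=\sum e^{-\tau\omega^2},\qquad\rho(\tau)=\frac{(4\pi\tau)^{D/2}}V\,\Theta(\tau).$$

Expanding the logarithm and writing $e^{-m\beta\omega}$ as a Laplace transform in $\omega^2$ gives

$$\ln Z=\frac\beta{\sqrt{4\pi}}\sum_{m\ge1}\int_0^\infty\tau^{-3/2}e^{-m^2\beta^2/4\tau}\,\Theta(\tau)\,d\tau .\tag{3}$$

We change variables to $\chi^2=m^2\beta^2/2\tau$. Let $m$ be a random positive integer with probabilities $m^{-D-1}/\zeta(D+1)$. Let $\chi^2$ be an independent chi-squared variable with $p$ degrees of freedom, and put

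$$R_p=\mathbb E\,\rho\!\left(\frac{m^2\beta^2}{2\chi^2}\right).$$

Then (3) says that $F=F_0R_{D+1}$. The operators $1-\beta\partial_\beta$ and $\beta^2\partial_\beta^2$ insert the factors $\chi^2$ and $\chi^4-3\chi^2$ in (3). Hence

$$\frac F{F_0}=R_{D+1},\qquad\frac S{S_0}=R_{D+3},\qquad\frac E{E_0}=\frac{(D+1)R_{D+3}-R_{D+1}}D,\qquad\frac{C_V}{C_{V0}}=\frac{(D+3)R_{D+5}-3R_{D+3}}D.\tag{4}$$

From now on $p\in\{D+1,D+3,D+5\}$.

We study $\rho$ with Brownian loops. Let $B$ be $y$ plus $\sqrt{2\tau}$ times a standard Brownian bridge on $[0,1]$, with law $\mathbb P_y$. Put $d\mathcal L=(4\pi\tau)^{-1/2}dy\,d\mathbb P_y$, and let $\langle U\rangle=\int_0^1U(B(\sigma))\,d\sigma$. The Feynman–Kac formula [11] on an interval $I$ with Dirichlet conditions is

$$\operatorname{Tr}e^{\tau\partial_y^2-U}=\int_{B\subset I}e^{-\langle U\rangle}d\mathcal L .\tag{5}$$

Summing over $\ell$, we obtain

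$$\Theta(\tau)=\int_{B\subset(0,Y)}e^{-\tau\langle W\rangle}\,\theta\big(\tau\langle a^{-2}\rangle\big)\,d\mathcal L,\qquad\theta(z)=\sum_\ell d_\ell\,e^{-z\ell(\ell+n-1)}.\tag{6}$$

The measure $\mathcal L$ is invariant under rotations of the loop parameter. So for a function $G\ge0$ and a rotation-invariant event $Q$,

$$\int_Q\langle G\rangle\,d\mathcal L=\frac1{\sqrt{4\pi\tau}}\int G(y)\,\mathbb P_y(Q)\,dy .\tag{7}$$

Since $\theta$ is convex and $W\ge0$, Jensen's inequality and (7) give

$$\Theta(\tau)\le\frac1{\sqrt{4\pi\tau}}\int_0^Y\theta(\tau/a^2)\,dy .\tag{8}$$

### 2.2 The wall close to the horizon

First we keep D, $T$ and $L$ fixed and let $r_w\to r_+$. In this subsection constants may depend on all the fixed data.

Vervaat's theorem [12] states that a standard Brownian bridge, rotated to start at its minimum and shifted so that this minimum is zero, is a normalized Brownian excursion $\xi$. The integrand of (6) is rotation invariant, so we may label each loop by its lowest point $y$. This gives

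$$\rho(\tau)=\frac{|S^n|}V\int_0^YG_\tau\,a^n\,dy,\qquad G_\tau=\mathbb E\left[\mathbf 1_{B<Y}\,e^{-\tau\langle W\rangle}\,\frac{(4\pi\tau)^{n/2}\,\theta(\tau\langle a^{-2}\rangle)}{|S^n|\,a(y)^n}\right],$$

where now $B=y+\sqrt{2\tau}\,\xi$. The function $G_\tau$ depends on the radius $r$ of the lowest point, but not on $r_w$.

As $r\to r_+$, the $y$-distance to the outer wall diverges. Along each fixed path $\xi$ we have $W\to0$, $a\to\infty$ and $h\to\kappa$, so that $a(y)^2/a(B)^2\to e^{2\kappa\sqrt{2\tau}\,\xi}$.

We also have $\theta(z)\sim|S^n|(4\pi z)^{-n/2}$ as $z\to0$, and $\theta(z)\le C(1+z^{-n/2})$ for all $z$. Since $a$ is bounded below and $h$ is bounded, the integrand of $G_\tau$ is at most $C_\tau e^{C_\tau\max\xi}$, which is integrable. Thus $G_\tau$ is bounded, and

$$G_\tau\longrightarrow\mathbb E\left(\int_0^1e^{2\kappa\sqrt{2\tau}\,\xi}\,d\sigma\right)^{-n/2}\qquad(r\to r_+).$$

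The volume $V$ diverges, while the volume outside any fixed radius $r>r_+$ stays finite. So $\rho(\tau)$ has the same limit.

By (8), $\rho(\tau)\le C(1+\tau^{n/2})$ uniformly in $r_w$. Moreover $\mathbb E(m/\chi)^n<\infty$, because $p\ge n+2$. Dominated convergence proves the following.

**Theorem 1.** *As $r_w\to r_+$, the ratios (4) converge, with $R_p\to\mathcal R_p(\kappa/T)$ and*

$$\mathcal R_p(b)=\mathbb E\left[\left(\int_0^1e^{2bm\,\xi(\sigma)/\chi}\,d\sigma\right)^{-(D-1)/2}\right].\tag{9}$$

*Here $m$, $\chi$ and $\xi$ are independent. The function $\mathcal R_p$ does not depend on $f$, $\mu$ or $L$. It is strictly decreasing, and $\mathcal R_p(0)=1$.*

For $\kappa>0$ the volume has the form given in (1). The area law then holds, with an entropy strictly below the WKB value. For a degenerate horizon all four ratios tend to one. Thus the WKB entropy is asymptotically exact if and only if the horizon is degenerate. The optical metric was applied to extremal horizons earlier in [13].

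### 2.3 A large number of dimensions

Now we let D grow, without taking any limit on the wall. Let $k=h(r_w)>0$ and $a_w=a(r_w)$. Fix constants $0<\delta<1$ and $M\ge1$, and put

$$y_1=\frac\delta k,\qquad a_*=\frac n{Mk},\qquad\bar a=\max(a,a_*).$$

Consider the following conditions.

- **(A)** $y_1\le Y$, and on $[0,y_1]$ we have $|\partial_yh|\le k^2/2\delta$, $W\le Mk^2$ and $a\ge a_*$.
- **(B)** $k\int_{y_1/2}^Y(\bar a/a_w)^n\,dy\le Me^{-n/M}$.
- **(C)** $k/T\le D^{1/5}$.

Condition (A) says that the geometry near the wall varies on the scale $1/k$. Condition (B) says that the rest of the cavity has negligible volume. We verify both for black holes in section three.

In this subsection D is large, and the positive constants $C,c$ and all $O$-terms depend only on $\delta$ and $M$.

**The Airy series.** Let $-\alpha_j$ be the zeros of $\mathrm{Ai}$. The numbers $\alpha_j\sim(3\pi j/2)^{2/3}$ are the Dirichlet eigenvalues of $-\partial_x^2+x$ on the half-line. Define

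$$\Psi(s)=2\sqrt\pi\,s^{3/2}\sum_{j\ge1}e^{-\alpha_js}.\tag{10}$$

By (5) and Vervaat's theorem, $\Psi(s)=\mathbb E\exp(-\sqrt2\,s^{3/2}\int_0^1\xi\,d\sigma)$. This is the Darling–Louchard formula for the excursion area [14]. In particular, $\Psi$ decreases strictly from $\Psi(0)=1$.

For $s\le1$ the sums $\sum_j(\alpha_js)^ie^{-\alpha_js}$, with $i=0,1,2$, are of order $s^{-3/2}$. For $s\ge1$ they are of order $s^ie^{-\alpha_1s}$. Therefore

$$\Psi(s)\ge ce^{-\alpha_1s},\qquad|(s\partial_s)^i\Psi(s)|\le C(1+s)^i\,\Psi(s)\quad(i=1,2).\tag{11}$$

We need a perturbation estimate whose *relative* error stays small even when $\Psi$ is exponentially small. Let $U$ be continuous, with $U\ge x/2$ and $|U-x|\le\eta x^2$, and let $H=-\partial_x^2+U$ on the half-line. We claim that if $\eta s\le1$, then

$$\operatorname{Tr}e^{-sH}=\frac{\Psi(s)}{2\sqrt\pi\,s^{3/2}}\left[1+O\!\left(\frac{\eta(1+s)^2}s\right)\right].\tag{12}$$

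To prove this, let $\lambda_j$ be the eigenvalues of $H$, and let $\psi$ be a real unit vector in the span of the first $j$ eigenfunctions. Integration by parts gives

$$\lambda_j\|x\psi\|\ge\int(H\psi)\,x\psi\,dx=\int x\psi'^2\,dx+\int xU\psi^2\,dx\ge\tfrac12\|x\psi\|^2 .\tag{13}$$

So $\|x\psi\|\le2\lambda_j$, and the min–max principle gives $\alpha_j\le\lambda_j+4\eta\lambda_j^2$. Exchanging the roles of $U$ and $x$ gives $\lambda_j\le\alpha_j+4\eta\alpha_j^2$. Together these imply $|\lambda_j-\alpha_j|\le4\eta\alpha_j^2$, and hence

$$|e^{-s\lambda_j}-e^{-s\alpha_j}|\le4\eta s\,\alpha_j^2\,e^{-s\min(\lambda_j,\alpha_j)} .$$

We also have $\lambda_j\ge\alpha_j/2$. For $s\le1$ the sum over $j$ is therefore at most $C\eta s^{-5/2}$.

For $s\ge1$, the finitely many terms with $\alpha_j\le4\alpha_1$ have $e^{-s\min(\lambda_j,\alpha_j)}\le Ce^{-s\alpha_1}$, because $\eta s\le1$. The other terms have $e^{-s\alpha_j/2}\le e^{-s\alpha_1}e^{-\alpha_j/4}$. The sum is then at most $C\eta s\,e^{-s\alpha_1}$. This proves (12).

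**The angular sum.** For all $n\ge2$ and $z>0$,

$$1\le\frac{(4\pi z)^{n/2}}{|S^n|}\,\theta(z)\le e^{n^2z/4}\,(1+C\sqrt z).\tag{14}$$

The lower bound follows from the Cheeger–Yau theorem [15]: on a complete manifold with nonnegative Ricci curvature, the heat kernel is at least the Euclidean one at the same distance.

For the upper bound put $x=\ell+(n-1)/2$, so that $\ell(\ell+n-1)\ge x^2-n^2/4$. The inequality between arithmetic and geometric means gives

$$d_\ell=\frac{2x\,(\ell+1)\cdots(\ell+n-2)}{(n-1)!}\le\frac{2x^{n-1}}{(n-1)!}.$$

The function $2x^{n-1}e^{-zx^2}/(n-1)!$ is unimodal, so its sum over $\ell$ is at most its integral over $x>0$ plus its maximum. The integral is $z^{-n/2}\Gamma(n/2)/\Gamma(n)=|S^n|(4\pi z)^{-n/2}$. The ratio of the maximum to the integral is

$$2\sqrt z\left(\frac{n-1}{2e}\right)^{(n-1)/2}\Big/\,\Gamma(n/2)\le C\sqrt z$$

by Stirling's formula. This proves (14).

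Since $\theta$ is decreasing and $n^2\tau/\bar a^2\le M^2k^2\tau$, it follows that

$$\theta(\tau/a^2)\le C\,|S^n|\,\bar a^{\,n}(4\pi\tau)^{-n/2}\qquad\text{if }k^2\tau\le1 .\tag{15}$$

**The volume.** Put $u=\ln(a_w/a)=\int_0^yh\,dy$. By (A),

$$|u-ky|\le\frac{k^2y^2}{4\delta}\le\frac{ky}4\qquad(0\le y\le y_1).\tag{16}$$

On this interval $|e^{-nu}-e^{-nky}|\le Cnk^2y^2e^{-3nky/4}$. Integrating and using (B), we find

$$V=V_w\,[1+O(1/n)],\qquad|S^n|\int_0^Y\bar a^{\,n}dy\le CV_w,\qquad V_w=\frac{|S^n|\,a_w^n}{nk}.\tag{17}$$

**The heat trace.** Let $\tau_0=\beta^2/2D$ and suppose that $\tau_0/4\le\tau\le4\tau_0$. Put $s_\tau=(n^2k^2\tau)^{1/3}$ and $\Delta=(1+s_\tau^2)/n$. By (C),

$$k^2\tau\le2D^{-3/5},\qquad s_\tau\le CD^{7/15}.\tag{18}$$

Call a loop *near* if it stays in $(0,y_1)$, and *far* if its maximum is at least $y_1$.

On a near loop, (A) gives $\tau\langle W\rangle\le Mk^2\tau$ and $n^2\tau\langle a^{-2}\rangle\le M^2k^2\tau$. Also $k^2\tau=s_\tau^3/n^2\le\Delta$. By (14), the near loops contribute to (6) the amount

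$$[1+O(\Delta)]\,\frac{|S^n|\,a_w^n}{(4\pi\tau)^{n/2}}\int_{\rm near}\langle e^{2u}\rangle^{-n/2}d\mathcal L .\tag{19}$$

Let $U_1=u$ and $U_2=(e^{2u}-1)/2$. The bound $\ln x\le x-1$ and Jensen's inequality give

$$e^{-n\langle U_2\rangle}\le\langle e^{2u}\rangle^{-n/2}\le e^{-n\langle U_1\rangle}.\tag{20}$$

Extend each $U_i$ beyond $y_1$ by $U_i(y)=U_i(y_1)\,y/y_1$. By (16), $U_i\ge ky/2$ and $|U_i-ky|\le Ck^2y^2$ on the whole half-line.

The substitution $y=(\tau/nk)^{1/3}x$ turns $-\tau\partial_y^2+nU_i$ into $s_\tau H$. Here $H$ is as in (12), with $\eta=Ck(\tau/nk)^{1/3}=Cs_\tau/n$. By (18), $\eta s_\tau\le1$ for large D. Since $s_\tau^{3/2}=nk\sqrt\tau$, equations (5) and (12) give

$$\int_{B>0}e^{-n\langle U_i\rangle}d\mathcal L=\frac{\Psi(s_\tau)}{nk\sqrt{4\pi\tau}}\,[1+O(\Delta)]\qquad(i=1,2).\tag{21}$$

It remains to bound the far loops in (6) and (21). For $y\le y_1/2$, the reflection principle and (18) give

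$$\mathbb P_y(\text{far})=e^{-(y_1-y)^2/\tau}\le e^{-\delta^2/4k^2\tau}\le e^{-cD^{3/5}}.$$

In (21) we use $e^{-n\langle U_i\rangle}\le\langle e^{-nky/2}\rangle$ and (7), and split the $y$-integral at $y_1/2$. The far loops contribute at most $Ce^{-cD^{3/5}}/(nk\sqrt{4\pi\tau})$.

In (6) we use the convexity of $\theta$, then (7), (15) and (B), with the same splitting. The far loops contribute at most $Ce^{-cD^{3/5}}V_w(4\pi\tau)^{-D/2}$.

By (11) and (18), $\Psi(s_\tau)\ge c\,e^{-CD^{7/15}}$. Since $7/15<3/5$, both far contributions are absorbed in the relative error $O(\Delta)$. Combining (17) with (19)–(21), we obtain

$$\rho(\tau)=\Psi(s_\tau)\,[1+O(\Delta)]\qquad(\tau_0/4\le\tau\le4\tau_0).\tag{22}$$

**The thermal average.** Now $\tau=m^2\beta^2/2\chi^2$ is random. Let $\Omega$ be the event that $m=1$ and $1/4\le\chi^2/D\le4$. On $\Omega$ we may apply (22), and the complement of $\Omega$ has probability at most $Ce^{-cD}$.

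By (8), (15), (17) and the monotonicity of $\theta$,

$$\rho(\tau)\le C\left[1+(\tau/4\tau_0)^{n/2}\right]\qquad\text{for all }\tau>0 .$$

Using $\Gamma(p/2)\ge\Gamma(n/2+1)\ge(n/2e)^{n/2}$, we find

$$\mathbb E\left(\frac\tau{4\tau_0}\right)^{n/2}=\frac{\zeta(2)}{\zeta(D+1)}\left(\frac D8\right)^{n/2}\frac{\Gamma\!\left(\frac{p-n}2\right)}{\Gamma\!\left(\frac p2\right)}\le C\left(\frac e4\right)^{n/2}.$$

Thus the complement of $\Omega$ contributes only $O(e^{-cD})$ to $R_p$.

On $\Omega$ write $s_\tau=se^X$, where $s=(Dk^2/2T^2)^{1/3}$, and let $\nu=\chi^2/p-1$. Then

$$X=\frac13\ln\frac{n^2}{D\chi^2}=-\frac\nu3+O\!\left(\nu^2+\frac1D\right).$$

We have $\mathbb E\nu=0$, and $\mathbb P(|\nu|\ge x)\le2e^{-cDx^2}$ for $0\le x\le4$. Since $s\le\sqrt D$, it follows that

$$\mathbb E[X;\Omega]=O(1/D),\qquad\mathbb E\big[X^2e^{C(1+s)|X|};\Omega\big]=O(1/D).$$

By (11) and Taylor's theorem, on $\Omega$,

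$$\frac{\Psi(se^X)}{\Psi(s)}=1+X\,\frac{s\Psi'(s)}{\Psi(s)}+O\!\left((1+s)^2X^2e^{C(1+s)|X|}\right).$$

Averaging (22) therefore gives $R_p=\Psi(s)\,[1+O((1+s^2)/D)]$. In each combination in (4) the coefficients are bounded and add up to one. We have proved our main result.

**Theorem 2.** *Fix $\delta$ and $M$. For all sufficiently large D, and for every metric, wall position and temperature satisfying $W\ge0$ and (A)–(C), each of the ratios $F/F_0$, $S/S_0$, $E/E_0$ and $C_V/C_{V0}$ equals*

$$\boxed{\;2\sqrt\pi\,s^{3/2}\sum_{j\ge1}e^{-\alpha_js}\left[1+O\!\left(\frac{1+s^2}D\right)\right],\qquad s=\left(\frac{Dk^2}{2T^2}\right)^{1/3}.\;}\tag{23}$$

*The threshold on D and the implied constant depend only on $\delta$ and $M$.*

By (C), the relative error tends to zero throughout the stated range.

### 2.4 Other boundary conditions

Suppose that $\partial_y\psi=0$ at the brick wall, with the outer wall unchanged. The derivation of section 2.3 needs three changes.

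1. The $\alpha_j$ are replaced by $\alpha_j'$, where $-\alpha_j'$ are the zeros of $\mathrm{Ai}'$ and $\alpha_1'=1.0187\ldots$. They have the same asymptotics, so the resulting series $\Psi_N$ satisfies (11).

2. The integration by parts in (13) produces an extra term $-\psi(0)^2/2\ge-\|\psi'\|\ge-\lambda_j^{1/2}$. Since $\lambda_j\ge\alpha_1'/2$, we still have $\|x\psi\|\le C\lambda_j$. So (12) holds with $\Psi_N$.

3. The loops are reflected at $y=0$, and their measure is still rotation invariant. By the method of images, the loops based at $y$ have mass at most $2(4\pi\tau)^{-1/2}$. For $y\le y_1/2$, those that reach $y_1$ have mass at most $4(4\pi\tau)^{-1/2}e^{-y_1^2/4\tau}$. So the upper bounds obtained from (7) change only by constant factors.

Therefore *Theorem 2 holds for this wall with $\alpha_j'$ in place of $\alpha_j$.*

For a Robin condition $\partial_y\psi=\varkappa\psi$ with $\varkappa\ge0$, each frequency lies between its values for the two walls already treated. The entropy of a mode decreases with its frequency, so

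$$\Psi(s)\,[1-o(1)]\le S/S_0\le\Psi_N(s)\,[1+o(1)],\tag{24}$$

uniformly in $\varkappa$. This includes the Neumann condition $\partial_r\phi=0$, for which $\varkappa=nf/2r$.

## 3 Particular case: Schwarzschild and Reissner–Nordström spacetimes in (D+1) dimensions

For these black holes

$$f=(1-v)(1-qv),\qquad v=(r_+/r)^{D-2},\qquad0\le q\le1 .$$

The Schwarzschild case is $q=0$ and the extremal case is $q=1$. Fix the ratio $L/r_+>1$ and assume $\mu r_+\le D$. Put the wall anywhere in the region

$$0<f(r_w)\le(r_+/2L)^2 .$$

We show that (A) and (B) hold for large D, with $\delta$ and $M$ depending only on $L/r_+$. In this verification the constants $C,c$ do not depend on $M$.

Write $P=1-v$ and $g=1-qv$. Then $P\le g\le1$, $f=Pg\le g^2$ and $rf'=(D-2)\,v\,(g+qP)\ge0$. In particular $W\ge0$. At the brick wall $P^2\le f\le1/4$, so $v\ge1/2$. At the outer wall $v<1/4$ for large D.

In the region $v\ge1/4$ we have $r/r_+=1+O(1/D)$ and $|f''|\le Cn^2/r_+^2$. Substitution in the definitions gives

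$$c\,\frac{ng}{r_+}\le h\le C\,\frac{ng}{r_+},\qquad|\partial_yh|+W\le\frac{Cn^2f}{r_+^2}\le Ch^2,\qquad|\partial_yv|\le Ch,\qquad ah\ge cn\sqrt{\frac gP}\,.\tag{25}$$

In particular $|\partial_y(1/h)|\le C$. For a small fixed $\delta$, the interval $[0,\delta/k]$ therefore stays in the region $v\ge1/4$, and $k/2\le h\le2k$ on it. Taking $\delta$ small and $M$ large, (25) gives (A).

For (B) we use $\bar a^{\,n}\le a^n+a_*^n$. Since $g$ does not decrease outwards, $h\ge ck$ in the region $v\ge1/4$, so $a/a_w\le e^{-cky}$ there. In the region $v<1/4$ we have $f\ge9/16$, so $a\le4L/3\le2a_w/3$. That region has $y$-length at most $16L/9\le Cn/k$. Hence

$$k\int_{y_1/2}^Y(a/a_w)^n\,dy\le Ce^{-cn}.$$

Next let $P_w,g_w$ be the values at the wall, and put $\Lambda=g_w/P_w\ge1$. By (25), $a_*/a_w\le C/(M\sqrt\Lambda)$. The region $v\ge1/4$ has $y$-length at most

$$\frac{Cr_+}n\int_{P_w}^\infty\frac{dP}{P\max(P,g_w)}=\frac{Cr_+}{ng_w}\,(1+\ln\Lambda)\le\frac Ck\,(1+\ln\Lambda).$$

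For large $M$ it follows that

$$kY(a_*/a_w)^n\le C(n+\ln\Lambda)\,2^{-n}\Lambda^{-n/2}\le Ce^{-cn}.$$

This proves (B). Thus *(23) holds for every $T\ge kD^{-1/5}$, uniformly in the wall position and in the charge, up to and including extremality.*

For the Schwarzschild black hole, $k=\kappa v_w[1+O(1/D)]$ with $v_w=1-f(r_w)$. At $T=T_H$ the parameter $s$ is of order $D^{1/3}$, and the first Airy zero dominates (23). We obtain

$$\frac S{S_0}=(2\pi)^{3/2}\,v_w\sqrt D\;\exp\!\left[-\alpha_1(2\pi^2v_w^2D)^{1/3}\right]\left[1+O(D^{-1/3})\right].\tag{26}$$

Because the error in (23) is uniform, we may let $r_w\to r_+$ at fixed D. By Theorem 1,

$$\mathcal R_p(b)=\Psi(s)\left[1+O\!\left(\frac{1+s^2}D\right)\right],\qquad s=(Db^2/2)^{1/3},\quad0<b<D^{1/5}.\tag{27}$$

The function $\mathcal R_p$ does not depend on the metric. So (27) applies to every non-degenerate horizon covered by Theorem 1, and $b=2\pi$ gives (2). Explicitly, as $\epsilon\to0$,

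$$S\big|_{T=T_H}\simeq\frac{(D+1)\,c_D}{(D-1)(2\pi)^D}\,\frac A{\epsilon^{D-1}}\;(2\pi)^{3/2}\sqrt D\,e^{-\gamma D^{1/3}}\left[1+O(D^{-1/3})\right],\tag{28}$$

where $\gamma=\alpha_1(2\pi^2)^{1/3}\approx6.319$. There are three consequences.

- **Validity of the WKB formula.** As $D\to\infty$, we have $\mathcal R_p(\kappa/T)\to1$ if and only if $T/(\sqrt D\,T_H)\to\infty$. The "if" part follows from (27). Conversely, if $b\ge c/\sqrt D$ along a subsequence, then monotonicity gives $\mathcal R_p(b)\le\mathcal R_p(c/\sqrt D)\to\Psi((c^2/2)^{1/3})<1$.

- **Other walls.** For Schwarzschild at $T_H$ with $r_w\to r_+$, (24) shows that every Robin wall with $\varkappa\ge0$ has $S/S_0\le C\sqrt D\,e^{-\gamma'D^{1/3}}$. Here $\gamma'=\alpha_1'(2\pi^2)^{1/3}\approx2.753$. The failure of (1) is therefore not special to the Dirichlet condition.

- **Matching to $S_{BH}$.** The distance $\epsilon$ at which the area term equals $A/4G$ is its WKB value times $\mathcal R_{D+3}(2\pi)^{1/(D-1)}=1-\gamma D^{-2/3}+O(D^{-1}\ln D)$.

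## 4 Particular case: (3+1) dimensional curved spacetime

For $D=3$ we have $c_3=\pi^2/90$. At the Hawking temperature Theorem 1 gives

$$S\simeq\frac A{360\pi\epsilon^2}\,\mathcal R_6(2\pi),\qquad\mathcal R_6(2\pi)=\mathbb E\left(\int_0^1e^{4\pi m\xi/\chi}\,d\sigma\right)^{-1}<1 .$$

The first factor is the result of [1, 3]. The numerical entropy $9.68\times10^{-5}A/4\epsilon^2$ reported in [7] corresponds to $\mathcal R_6(2\pi)\approx0.027$. The leading term of (2), evaluated at $D=3$, is about $0.003$. Its corrections decay slowly, so (9) should be used in low dimensions.

## 5 BTZ spacetime

Here $D=2$, $f=(r^2-r_+^2)/l^2$ and $A=2\pi r_+$. The potential

$$W=f\left(\frac1{l^2}-\frac f{4r^2}+\mu^2\right)$$

is nonnegative, so Theorem 1 applies. With $c_2=\zeta(3)/2\pi$, the entropy at $T_H$ is

$$S\simeq\frac{3\zeta(3)}{8\pi^3}\,\frac{2\pi r_+}\epsilon\;\mathbb E\left(\int_0^1e^{4\pi m\xi/\chi}\,d\sigma\right)^{-1/2},$$

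where $\chi^2$ has five degrees of freedom. For a hard wall in a finite cavity, this proves the area scaling observed numerically in [8]. It also shows that the coefficient is independent of $r_+$, $l$ and $\mu$, and is strictly below the WKB value.

## 6 Summary and Discussion

The brick wall entropy outside a non-degenerate horizon is proportional to the area in every dimension. Its coefficient, however, does not have the dependence on D given by the WKB formula. The correction is the factor (9), whose large-D form is the Airy series (23). At the Hawking temperature this factor decreases like $\sqrt D\,e^{-\gamma D^{1/3}}$.

The derivation shows why short wavelengths do not rescue the WKB approximation. Most of the optical volume lies within a distance $1/(Dk)$ of the wall. The loops that dominate the partition function have radial size $1/(\sqrt D\,T)$. The approximation needs the loops to be much smaller than this layer, which means $T\gg\sqrt D\,k$. At lower temperatures the lowest radial mode dominates, as was seen numerically for $D=3$ in [7].

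Our results concern a free field on a fixed, static, spherically symmetric background. We have not evaluated the constant in the error term of (23), and Theorem 2 does not cover temperatures below $kD^{-1/5}$. Theorem 1 holds at every temperature and for every $D\ge2$.
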